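\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Minimal Representing Measures on Curves]{Minimal Representing Measures for the Truncated Moment Problem on Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an irreducible real affine curve of degree $d$. We prove that every moment sequence of degree $2n$ on $\Gamma$ has a representing measure on $\Gamma$ with at most $dn+1$ atoms, regardless of singularities and points at infinity. When the projective closure is smooth and $n$ is large, the optimal bound is $dn$ or $dn+1$, and we decide between these values for every such curve. If $\Gamma$ is compact of genus $g$, the extra atom is needed if and only if $\Gamma$ has $g+1$ connected components. For noncompact curves there are exactly three further cases in which it is needed.
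\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be the set of real points of an irreducible affine curve defined over $\R$, in a space of any dimension. We assume that $\Gamma$ is infinite, and we write $d$ for the degree of its projective closure. A \emph{$\Gamma$-representing measure} for a real multisequence $\beta\equiv\beta^{(2n)}$ is a positive Borel measure $\mu$ on $\Gamma$ with
\[
\beta_\alpha=\int x^\alpha\,d\mu\qquad(|\alpha|\le 2n).
\]
By Richter's theorem \cite[Theorem 1.24]{Schm}, if such a measure exists, it can be chosen finitely atomic. The \emph{Carath\'eodory number} $\kappa(\Gamma,n)$ is the least number of atoms that suffices for all such $\beta$.

Curto and Fialkow \cite{CF2} solved the existence problem on hyperbolas in terms of the moment matrix $\cM(n)=(\beta_{\alpha+\alpha'})_{|\alpha|,|\alpha'|\le n}$, and they constructed measures with at most $2n+2$ atoms. For $yx=1$, Zalar \cite{Zal} lowered this to $2n+1$. Our first result extends the sharper bound to all curves.

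\begin{theorem}\label{bound}
For every $\Gamma$ as above and every $n\ge1$, we have $\kappa(\Gamma,n)\le dn+1$.
\end{theorem}

Our main result determines when the last atom is needed. Let $C$ be the normalization of the projective closure, $g$ its genus, and $S$ its set of real points at infinity. Let $r$ be the number of components, or \emph{ovals}, of $C(\R)$. By Harnack's inequality, $r\le g+1$. The curve is \emph{dividing} if $C\setminus C(\R)$ is disconnected. In that case $r\equiv g+1\pmod 2$, and we orient $C(\R)$ as the boundary of one of the two halves. Evaluation of real holomorphic differentials on a positive tangent vector at $p\in C(\R)$ is then a functional $\delta_p$, defined up to a positive factor. Call $s\in C(\R)$ \emph{rigid} if $\delta_s$ is not a positive combination of $g-1$ or fewer $\delta_p$ with $p\ne s$.

\begin{theorem}\label{main}
Suppose that the projective closure of $\Gamma$ is smooth. For all sufficiently large $n$, we have $\kappa(\Gamma,n)=dn+1$ if one of the following conditions holds, and $\kappa(\Gamma,n)=dn$ otherwise.
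\begin{enumerate}
\item[(a)] $r=g+1$.
\item[(b)] $r=g$ and $\card S\ge2$.
\item[(c)] $g\ge2$, $C$ is hyperelliptic, and $S$ contains two distinct points exchanged by the hyperelliptic involution; or $g=2$ and $\card S\ge3$.
\item[(d)] $C$ is dividing, $r<g$, and $S$ contains a rigid point.
\end{enumerate}
In particular, if $\Gamma$ is compact, then $\kappa(\Gamma,n)=dn+1$ if and only if $r=g+1$.
\end{theorem}

Condition (d) is very restrictive.

\begin{proposition}\label{rigid}
Let $C$ be dividing, with $r<g$. If $C$ is hyperelliptic, every real point is rigid. Otherwise, rigid points can exist only when $r=g-1$.
\end{proposition}

Thus the answer is $dn$ for every nonhyperelliptic curve with $r\le g-2$, whatever $S$ may be. For smooth plane curves, case (a) and all the upper bounds hold as soon as $n\ge d-2$. We do not determine the exact value for singular curves, or for small $n$ in general.

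The closest earlier results are the following. For compact smooth curves and large $n$, di Dio and Kummer \cite[Theorem 4.8]{DK} showed that $\kappa(\Gamma,n)\in\{dn,dn+1\}$. Baldi, Blekherman and Sinn \cite{BBS} decided the projective version of this alternative in genus one, and asked whether their method extends to higher genus. They also treated affine smooth cubics, and conjectured that the obstruction in (b) occurs on every cubic with at least two real points at infinity (see Example \ref{cubic}). Without compactness, the work of Riener and Schweighofer \cite{RS} gives $\kappa(\Gamma,n)\le dn+d$ for plane curves. Riener and Turatti \cite{RT} obtained bounds involving the number of places at infinity, such as $dn+p+1$ for a rational parametrization with $p$ real poles. They suggested that this dependence might be removed, and Theorem \ref{bound} removes it in even degree.

We prove Theorem \ref{bound} in Section \ref{irr}. Sections \ref{cpt} and \ref{noncpt} treat compact and noncompact smooth curves, and Section \ref{pf} completes the proofs of Theorem \ref{main} and Proposition \ref{rigid}. Examples appear in Section \ref{ex}, and Section \ref{app} gives a flat extension criterion for plane curves.

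We now fix conventions and collect some tools. Bundles and sections are real unless stated otherwise. We write line bundles additively, with $K$ the canonical bundle and $\sim$ linear equivalence. ``Hyperelliptic'' includes $g\ge2$; then $\iota$ is the involution and $x:C\to\mathbb P^1$ the double cover. As usual, $W^a_j$ is the variety of complex divisor classes of degree $j$ with $h^0>a$. We use three classical facts \cite[Chapters I, III, IV]{ACGH}.
\begin{itemize}
\item (Clifford) If $0\le\deg A\le2g$, then $h^0(A)\le1+\frac12\deg A$. For $\deg A\le2g-2$, equality requires that $A\sim0$, that $A\sim K$, or that $C$ be hyperelliptic and $A$ a multiple of $g^1_2$.
\item (Martens) If $C$ is not hyperelliptic and $0<2a\le j\le g-1$, then $\dim W^a_j\le j-2a-1$.
\item If $C$ is hyperelliptic, every function of degree at most $g$ is a rational function of $x$. Hence $W^a_j=ag^1_2+W^0_{j-2a}$ for $j\le g$.
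\end{itemize}

An \emph{oriented bundle} is a line bundle together with an orientation of its real part over $C(\R)$. An orientation exists exactly when the degree on each oval is even. We write $\cong$ for isomorphism of oriented bundles. Orienting the ovals (as above, if $C$ is dividing) orients $K$. The bundles $\cO(2D)$ and $\cO(z+\bar z)$, with $z$ nonreal, are oriented by their canonical sections. We fix positive analytic semialgebraic frames along $C(\R)$, so that sections become functions and measures act on them. A change of frame only rescales weights. Measures are positive unless called signed, and finite sets are identified with reduced divisors.

If a rational section $\theta$ of $K-L$ has only simple real poles, let $\res\theta$ be the signed measure $f\mapsto\sum\res_p(f\theta)$. Serre duality gives the following criterion.
\begin{equation}\label{res}
\begin{gathered}
\text{A finitely atomic signed measure annihilates }H^0(L)\\
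\text{if and only if it has the form }\res\theta.
\end{gathered}
\end{equation}
Allowing first derivatives of point evaluations corresponds to allowing double poles.

Call a rational section of an oriented bundle \emph{monotone} if it has a pole, and all its poles are real and simple with positive residue. It runs from $+\infty$ to $-\infty$ between consecutive poles on an oval, so it has a zero in each such gap. If the bundle has degree $0$, these zeros are simple and there are no others. In that case, if $u$ is monotone, so is $-1/u$.

\begin{lemma}\label{pos}
An oriented bundle $L$ of degree at least $2g$ has a strictly positive section.
\end{lemma}

\begin{proof}
Otherwise $0$ lies in the convex hull of the point evaluations. By \eqref{res}, $K-L$ then has a monotone section. This section has at least as many zeros as poles, although $\deg(K-L)<0$.
\end{proof}

Call a space of sections \emph{indefinite} if its only nonnegative element is $0$.

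\begin{lemma}\label{gen}
Let $V$ be an indefinite space of rational sections, of dimension $h$, without poles on a cofinite set $I\subseteq C(\R)$.
\begin{enumerate}
\item[(i)] There is a finite $F\subset I$ such that, for each finite $F'$ with $F\subseteq F'\subset I$, every element of $V^*$ is represented by a measure with support exactly $F'$.
\item[(ii)] Let $q\in V^*$. Put $j=h$ if $q\ne0$, and $j=h+1$ if $q=0$. For all $(p_i)$ in some nonempty open subset of $I^j$, the $\delta_{p_i}$ span $V^*$ and $q=\sum c_i\delta_{p_i}$ with all $c_i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone generated by $\{\delta_p:p\in I\}$ lies in no half-space, so it is $V^*$. Hence finitely many of the $\delta_p$ generate $V^*$ as a cone. This gives (i), after subtracting a small multiple of $\sum_{p\in F'}\delta_p$ from the given functional. Generating $V^*$ is an open condition, and nonzero sections have finitely many zeros. We may therefore perturb the points so that any $h$ vectors among the $\delta_p$ (and $q$, if $q\ne0$) are independent. Carath\'eodory's theorem now gives one tuple as in (ii), and the condition in (ii) is open.
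\end{proof}

Now let $L$ be oriented of degree $2k\ge2g$, and put
\[
T:=K-L,\qquad m_0:=k-g+1.
\]
By Lemma \ref{pos}, the functionals $\ell$ on $H^0(L)$ that have a representing measure on $C(\R)$ form a closed cone, dual to the cone of nonnegative sections. The representing measures of a given $\ell$ form a weakly compact set. If $\ell$ is on the boundary of the cone, it vanishes on a nonzero nonnegative section, so all its representing measures have at most $k$ atoms. Otherwise we call $\ell$ \emph{interior}. An interior $\ell$ has finitely atomic representing measures charging any prescribed finite set. It also has one with at most $k+1$ atoms, obtained by subtracting the largest possible multiple of some $\delta_p$.

Suppose that $\ell$ is interior, and that a representing measure has support $D$ with $m$ points. Then $H^0(L-2D)$ is indefinite, so Lemma \ref{pos} and Clifford's theorem give
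\begin{equation}\label{cliff}
m\ge m_0,\qquad\text{and}\qquad h^0(L-2D)\le k-m+1\ \text{ if }m\le k.
\end{equation}

\section{The Truncated Moment Problem on Irreducible Curves}\label{irr}

We will deduce Theorem \ref{bound} from the following statement. In Sections \ref{irr}--\ref{noncpt}, $S$ may be any finite subset of $C(\R)$.

\begin{theorem}\label{avoid}
Let $L$ be oriented of degree $2k\ge2g$. Every interior functional $\ell$ has a representing measure on $C(\R)\setminus S$ with at most $k+1$ atoms.
\end{theorem}

The proof uses two perturbation lemmas. Let $\mu$ represent $\ell$, with support $D$ of $m$ points. Put $V=H^0(L-2D)$ and $h=\dim V$. Let $\Phi$ send the weights and positions of an $m$-atomic measure to its functional. At $\mu$, the image of $d\Phi$ is the annihilator $V^\perp$. By \eqref{res}, its kernel is $H^0(T+2D)$, and the vectors that do not move an atom $s$ form $H^0(T+2D-s)$.

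Fix a complement of $V$ in $H^0(L)$. The $m$-atomic measures near $\mu$ that agree with $\ell$ on this complement form a connected analytic manifold $M$, with tangent space $H^0(T+2D)$ at $\mu$. Call $\mu$ \emph{unobstructed} if all members of $M$ represent $\ell$. This is automatic when $V=0$.

\begin{lemma}\label{move}
Suppose that $\mu$ is unobstructed and that $h^0(L-2D+s)=h$ for all $s\in D\cap S$. Then $\ell$ has an $m$-atomic representing measure avoiding $S$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $s$ is not a base point of $T+2D$. So the position of that atom is a nonconstant analytic function on $M$. A general member of $M$ near $\mu$ therefore avoids $S$.
\end{proof}

\begin{lemma}\label{add}
Put $j=h+1$ if $\mu$ is unobstructed, and $j=h$ otherwise. Then $\ell$ has an $(m+j)$-atomic representing measure avoiding $S$.
\end{lemma}

\begin{proof}
If $\mu$ is obstructed, choose an analytic arc $\mu_t$ in $M$, starting at $\mu$, with
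\[
\Phi(\mu_t)=\ell-t^aq+O(t^{a+1}),\qquad a\ge1,\quad q|_V\ne0.
\]
If $\mu$ is unobstructed, take $\mu_t=\mu$, $a=1$ and $q=0$. Lemma \ref{gen}(ii) gives a measure $\nu$ that agrees with $q$ on $V$, whose support $P$ consists of $j$ points outside $D\cup S$ with evaluations spanning $V^*$. Double vanishing at a general point lowers the dimension of a space of sections by two, or to zero. Since $h+1\le2j$, we can also arrange that
\begin{equation}\label{van}
H^0(L-2D-2P+y)=0\qquad(y\in D).
\end{equation}

We have $\nu-q\in V^\perp$. So a change of size $O(t^a)$ in the parameters of $\mu_t$ makes the functional of $\mu_t+t^a\nu$ equal to $\ell+O(t^{a+1})$. If the weights on $P$ are included as real variables, the moment map is a submersion at $\mu$. A further change of size $O(t^{a+1})$ therefore gives exactly $\ell$. For small $t>0$ all weights are positive. By semicontinuity, \eqref{van} persists for the perturbed $D$, and Lemma \ref{move} applies to the new measure.
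\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}]
Choose $\mu$ with $m\le k+1$. If $m=k+1$, then $L-2D+s$ has negative degree, and Lemma \ref{move} applies. If $m\le k$, then by \eqref{cliff} Lemma \ref{add} suffices, unless $\mu$ is unobstructed and $h=k-m+1$. In that case Clifford's theorem gives $h^0(L-2D+s)\le h$, and Lemma \ref{move} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
First let $L'$ be oriented of any degree $2k'\ge0$. Every finitely atomic measure on $C(\R)\setminus S$ agrees on $H^0(L')$ with a measure on the same set having at most $k'+1$ atoms. For $k'\ge g$, this follows from Theorem \ref{avoid} and our remark on boundary functionals. For $k'<g$, it follows from the theorems of Clifford and Carath\'eodory.

Let $H$ be the divisor on $C$ of the hyperplane at infinity, and let $S$ be its set of real points. Polynomials of degree at most $2n$ pull back to sections of $L=\cO(2nH)$, which has degree $2dn$. All but finitely many points of $\Gamma$ are images of points of $C(\R)\setminus S$. Choose a finitely atomic measure $\mu'+\sum_{i=1}^jc_i\delta_{z_i}$ for $\beta$ in which $\mu'$ comes from $C(\R)\setminus S$, the $z_i$ do not, and $j$ is minimal. Each $z_i$ has a nonreal preimage $\zeta_i$.

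By minimality, the $\delta_{z_i}$ are independent on polynomials of degree at most $2n$. If $j\geq 1$, some such polynomial vanishes at all but exactly one of the $z_i$, so $j\le dn+1$. The first paragraph, applied to $L'=L-\sum(\zeta_i+\bar\zeta_i)$, replaces $\mu'$ by a measure $\nu$ with at most $dn-j+1$ atoms. (Take $\nu=0$ if $j=dn+1$.) Since $\nu$ and $\mu'$ agree on the polynomials that vanish at all $z_i$, some signed measure $\nu+\sum c_i'\delta_{z_i}$ has moments $\beta$. If some $c_i'$ were negative, a convex combination with the original measure would contradict the minimality of $j$.
\end{proof}

\section{The Truncated Moment Problem on Compact Curves}\label{cpt}

In this section atoms may lie anywhere on $C(\R)$. From now on $L$ is oriented of degree $2k$, with $k\ge2g$.

\begin{theorem}\label{compact}
If $r\le g$, every interior functional has a representing measure with at most $k$ atoms. If $r=g+1$, some interior functional has no such measure.
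\end{theorem}

For the first assertion we use an analogue of the Weyl circles of the classical moment problem. Fix an interior $\ell$. For nonreal $z$, put $L_z=L+z+\bar z$. A \emph{direction} is a pair $(z,\varphi)$ with $\varphi\in H^0(L_z)\setminus H^0(L)$, and we identify $(z,\varphi)$ with $(\bar z,\varphi)$. Since $H^0(L)$ has codimension two in $H^0(L_z)$, the directions form a bundle with connected fibers over the set of pairs $\{z,\bar z\}$.

A representing measure of $\ell$ is \emph{optimal} for the direction if it minimizes $\int\varphi\,d\mu$. A \emph{certificate} is a nonnegative $f\in\varphi+H^0(L)$ that vanishes on the support of some representing measure. The optimal measures are then exactly the representing measures carried by the zeros of $f$.

\begin{lemma}\label{cert}
Every direction has a certificate. Certificates of a convergent sequence of directions have a subsequence converging to a certificate of the limit.
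\end{lemma}

\begin{proof}
Choose $\psi_+\in H^0(L)$ with $|\varphi|<\psi_+$. We maximize $\ell(\psi)$ over $\psi\in H^0(L)$ with $\psi\le\varphi$. We may assume that $\ell(\psi)\ge-\ell(\psi_+)$. Then $\psi_+-\psi$ is nonnegative with bounded value under $\ell$, so it lies in a compact set, because $\ell$ is interior. Thus a maximizer $\psi_0$ exists.

The extension of $\ell$ to $H^0(L)+\R\varphi$ given by $\varphi\mapsto\ell(\psi_0)$ is nonnegative on nonnegative functions, so it has a representing measure. Hence $\varphi-\psi_0$ is a certificate. Every certificate arises from a maximizer, and the bound above is locally uniform in the direction. The second assertion now follows from weak compactness.
\end{proof}

Consequently the support $D$ of an optimal measure has at most $k+1$ points, and
\begin{equation}\label{jump}
h^0(L_z-2D)>h^0(L-2D).
\end{equation}
Call a direction \emph{full} if every optimal measure has $k+1$ atoms. In that case the optimal measures have a common support $E$, and every certificate has divisor $2E$ as a section of $L_z$. By Lemma \ref{cert}, $E$ depends continuously on the full direction.

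\begin{proposition}[Case I: $r\le g$]\label{loop}
There is a path $\gamma$ in $C\setminus C(\R)$, either closed or with conjugate endpoints, such that every closed path of directions over $\gamma$ contains a direction that is not full.
\end{proposition}

\begin{proof}
The quotient of $C$ by conjugation is a surface with Euler characteristic $1-g$ and $r$ boundary circles. It is not planar, since $r\ne g+1$. So its interior contains closed curves $\alpha,\alpha'$ with odd intersection number. Let $\gamma$ be a lift of $\alpha$, so that $\gamma+\bar\gamma$ is a cycle. Lift $\alpha'$ as well and, if necessary, close the lift by an arc to a real point followed by the conjugate arc. The resulting cycle has odd intersection number with $\gamma+\bar\gamma$. Thus
\[
\gamma+\bar\gamma\notin2H_1(C,\mathbb Z).
\]
Suppose that a closed path of directions over $\gamma$ is full throughout. We obtain a closed path of divisors $E_t$ with $2E_t\sim L+\gamma(t)+\bar\gamma(t)$. The points of $E_t$ trace out a cycle $\varepsilon$. By Abel's theorem, every holomorphic differential has the same integral over $2\varepsilon$ as over $\gamma+\bar\gamma$. These cycles are therefore homologous, a contradiction.
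\end{proof}

The lower bounds require two constructions. The first is known in substance. For (i), see \cite[Section 2]{KZ}, where the smooth case is attributed to Hanselka. Parts (ii) and (iii) are variants of results of Scheiderer \cite{Sche} and Huisman \cite{Hui}. Let $J_0$ be the identity component of the real Jacobian.

\begin{lemma}\label{div}
\begin{enumerate}
\item[(i)] Every oriented bundle $B$ of degree $0$ satisfies $B\cong\cO(2A)$ for some $A\in J_0$.
\item[(ii)] Let $F,F'\subset C(\R)$ be finite and disjoint. For all large $j$, every oriented bundle of degree $2j$ is isomorphic to $\cO(2D)$ for some set $D$ with $F\subseteq D\subset C(\R)\setminus F'$.
\item[(iii)] If $r=g+1$ and $F=F'=\emptyset$, then $j\ge g$ suffices in \textup{(ii)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{pos} to a twist of $B$ by nonreal pairs. This gives $B\cong\cO(Z+\bar Z)$, with $Z$ of degree $0$ and supported at nonreal points. Over $\mathbb C$, write $Z=2Z'+\operatorname{div}\phi$. Since $\phi\bar\phi\ge0$ on $C(\R)$, we may take $A=Z'+\bar Z'$. This class lies in $J_0$ because the complex Jacobian is connected.

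(ii) Choose $g$ disjoint arcs outside $F\cup F'$ whose product is embedded by the Abel map as an open subset $U$ of a coset of $J_0$. Since $J_0$ is compact and connected, for some $a\ge3$ the sum of $a$ copies of $U$ is a whole coset. Enlarge $F$ to $j-ag$ points outside $F'$ and the arcs. By (i), we can complete this set to a suitable divisor by adding $a$ elements of $U$. A small perturbation with the same sum makes all the points distinct: move one of two colliding summands and compensate with a third.

(iii) A real differential has an even number of zeros on each oval, so a nonzero one cannot vanish on $g$ ovals. Hence the Abel map on a product of $g$ ovals is a local diffeomorphism, and its image is a whole coset of $J_0$. Put $j-g$ points on the remaining oval and use (i).
\end{proof}

\begin{lemma}\label{omega}
There is an oriented bundle $\Omega$ of degree $2g-2$ with the following properties.
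\begin{enumerate}
\item[(i)] $H^0(\Omega)$ is indefinite.
\item[(ii)] For each oval $C_i$, some $\omega_i\in H^0(\Omega)$ is strictly positive on all the other ovals.
\item[(iii)] If $C$ is not dividing, then $\Omega\not\sim K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local sections of $\Omega$ are the holomorphic differentials on $C\setminus C(\R)$ that extend across $C(\R)$ after a change of sign on one side. With the boundary orientations, the two sides give the same density on $C(\R)$. Use the real structure $\omega\mapsto-\overline{\mathrm{conj}^*\omega}$, for which real sections give real densities, and orient $\Omega$ by the sign of the density.

By Stokes' theorem, the density of a global section has integral zero. This gives (i). For (ii), we may assume $r\ge2$. Let $u_i$ be the harmonic function on $C\setminus C(\R)$ with boundary value $1$ on $C_i$ and $0$ on the other ovals. By Schwarz reflection, $\omega_i=2\sqrt{-1}\,\partial u_i$ is a real section of $\Omega$. Its density is the inward normal derivative of $u_i$, which is positive off $C_i$ by Hopf's lemma. Finally, $\Omega-K$ is flat with monodromy $\pm1$. This monodromy is nontrivial when $C\setminus C(\R)$ is connected, which gives (iii).
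\end{proof}

\begin{proposition}[Case II: $r=g+1$]\label{maximal}
Some functional on $H^0(L)$ has a representing measure, but none with at most $k$ atoms.
\end{proposition}

\begin{proof}
Fix a nonreal $z$. Lemma \ref{div}(iii) gives a set $P$ of $k-g$ real points with $L-2P\cong\Omega+z+\bar z$. This bundle has degree $2g$. So it has a strictly positive section $G$, and $2P$ imposes independent conditions on $H^0(L)$. Regard $G$ and $H^0(\Omega)$ as lying in $H^0(L)$. By Lemma \ref{gen}(i), some nonzero measure $\lambda$ outside $P$ annihilates $H^0(\Omega)$. For small $\eta>0$, the sections $f_i=\omega_i-\eta G$ vanish doubly on $P$, are nonnegative off $C_i$, and satisfy $\lambda(f_i)<0$.

Put $\mu=\sum_{p\in P}\delta_p$. Suppose that for every $\epsilon>0$ the functional of $\mu+\epsilon\lambda$ has a representing measure $\nu_\epsilon$ with at most $k$ atoms. We have $\nu_\epsilon(G)=O(\epsilon)$, and the $\delta_p$ are independent, so $\nu_\epsilon\to\mu$ weakly as $\epsilon\to0$. Thus $\nu_\epsilon$ has an atom near each $p\in P$, and at most $g$ further atoms. There are $g+1$ ovals. So, along a subsequence, some oval $C_i$ carries just one atom $y_p$ near each $p\in P\cap C_i$, and no others. The weight at $y_p$ tends to $1$.

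Choose $\psi_p\in H^0(L-2P+p)$ with a simple zero at $p$ as a section of $L$. Outside a neighborhood of $p$, $|\psi_p|$ is bounded by a multiple of $G$. Since $\nu_\epsilon(\psi_p)=O(\epsilon)$, we get $\psi_p(y_p)=O(\epsilon)$. Hence $y_p$ is within $O(\epsilon)$ of $p$, and $f_i(y_p)=O(\epsilon^2)$. Therefore
\[
\epsilon\lambda(f_i)=\nu_\epsilon(f_i)\ge-O(\epsilon^2),
\]
which contradicts $\lambda(f_i)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Closed paths of directions over $\gamma$ exist because the fibers are connected. So Proposition \ref{loop} gives the first assertion. The functional in Proposition \ref{maximal} is necessarily interior, which gives the second.
\end{proof}

\section{The Truncated Moment Problem on Noncompact Curves}\label{noncpt}

Call an interior functional \emph{exceptional} if each of its representing measures with at most $k$ atoms has an atom in $S$.

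\begin{theorem}\label{exc}
Let $r\le g$. If $H^0(L)$ has an exceptional functional, then \textup{(b)}, \textup{(c)} or \textup{(d)} of Theorem \ref{main} holds. The converse is true for all sufficiently large $k$.
\end{theorem}

Until Proposition \ref{converse}, we assume that $r\le g$ and fix an exceptional $\ell$. We first show that $\ell$ has a representing measure with only $m_0$ atoms. We then use that measure to parametrize all the others.

Let $\cR_m$ be the semialgebraic set of representing measures with exactly $m$ atoms. Call $m$ \emph{rich} if $m_0\le m\le k$, $\cR_m\ne\emptyset$, and $\dim\cR_m\ge m-m_0$.

\begin{lemma}\label{poor}
Let $\mu\in\cR_m$ have support $D$, where $m\le k$ is not rich. Then $m>m_0$, and either $L\sim2D$, or $C$ is hyperelliptic and $L-2D\sim(k-m)g^1_2$. If $\mu$ is also optimal for a direction $(z,\varphi)$, then $C$ is hyperelliptic and $\bar z=\iota z$.
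\end{lemma}

\begin{proof}
By \eqref{cliff} and the definition of richness, $m>m_0$. Thus $k-m\le g-2$. Suppose that $h^0(L-2D)\le k-m$. Since $\ell$ is exceptional, Lemma \ref{add} shows that equality holds and that $\mu$ is unobstructed. Then $\dim\cR_m\ge h^0(T+2D)=m-m_0$, a contradiction. So $L-2D$ attains Clifford's bound. If $\mu$ is optimal, then by \eqref{jump} so does $L_z-2D$, and it follows that $z+\bar z\sim g^1_2$.
\end{proof}

\begin{lemma}\label{somerich}
Some $m$ is rich.
\end{lemma}

\begin{proof}
Suppose not. By Proposition \ref{loop} and Lemma \ref{poor}, $C$ is hyperelliptic and has a nonreal point $z_0$ with $\bar z_0=\iota z_0$. Moreover, every direction $(z,\varphi)$ with $x(z)$ nonreal is full. Since $r\le g$, there is a nonreal Weierstrass point $e$. Choose a path $\gamma$ from $e$ to $z_0$ with $x(\gamma(t))$ nonreal for $t<1$.

Over $\gamma$ and $\iota\gamma$, choose paths of directions with the same initial direction and the same final direction. For $t<1$ they give divisors $E_t$ and $E_t'$, with $E_0=E_0'$. The class
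\[
E_t-E_t'-\bigl(\gamma(t)+\bar\gamma(t)-g^1_2\bigr)
\]
is $2$-torsion and continuous in $t$. So it always equals its initial value, $e-\bar e$.

Let $t\to1$. Lemma \ref{cert} gives two certificates of the final direction, with divisors $2E$ and $2E'$ supported in $C(\R)$, such that $E-E'\sim e-\bar e$. Both $E$ and $E'$ contain the support $D$ of an optimal measure. Since $m_0$ is not rich, $\deg(E-D)\le g-1$. The equivalence $(E-D)+\bar e\sim(E'-D)+e$ thus gives a function of degree at most $g$ with a simple pole at $e$. Such a function cannot factor through $x$, a contradiction.
\end{proof}

We next use the classical correspondence between secant spaces and subbundles of a rank-two extension (cf.\ \cite{LN}). Fix a finitely atomic representing measure $\mu_*$. For any other such measure $\mu$, let $\theta_\mu$ be the unique rational section of $T$ with $\res\theta_\mu=\mu-\mu_*$.

Locally, choose a rational section $\pi$ of $T$ with the simple poles and residues prescribed by $\mu_*$. Let $\cE$ be the sheaf of pairs $(a,b)$, where $a$ is a regular function, $b$ is a rational section of $T$, and $c:=b+a\pi$ is regular. It is a rank-two bundle with local coordinates $(a,c)$ and determinant $T$.

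If $\mu\in\cR_m$ has support $D$, then $\sigma_\mu=(1,\theta_\mu)$ is a nowhere vanishing section of $\cE(D)$, and its first component has divisor $D$. For a nearby section $(a,b)$, the zeros of $a$ remain real and simple, and $b/a=\theta_{\mu'}$ for some $\mu'\in\cR_m$. So the members of $\cR_m$ with support equivalent to $D$ form an open subset of the real projective space $\mathbb PH^0(\cE(D))$.

\begin{lemma}\label{class}
Let $m_0<m\le k$ and $w=m-m_0$. Let $\Sigma\subseteq\cR_m$ be semialgebraic with $\dim\Sigma\ge w$. Then $\Sigma$ has a semialgebraic subset of the same dimension whose members share an atom $s\in S$ and have linearly equivalent supports.
\end{lemma}

\begin{proof}
Since $S$ is finite, we may shrink $\Sigma$ to a connected analytic manifold whose members share an atom $s$. Its tangent space at $\mu$ embeds in $H^0(B_\mu)$, where $B_\mu=T+2D-s$. Hence $B_\mu\in W:=W^{w-1}_{2w-1}$, where $1\le w\le g-1$.

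The set $W$ is either finite or of the form $B\pm C$ for a real class $B$. Indeed, Serre duality exchanges $w$ and $g-w$, so we may assume that $2w-1\le g-1$. For $w=1$ the claim is clear, and for $w>1$ it follows from the facts quoted in Section 1.

If $B_\mu$ is constant, so is the class of $D$, and we are done. Otherwise $B_\mu\sim B\pm p(\mu)$, where $p:\Sigma\to C(\R)$ is analytic and nonconstant. Choose regular points $\mu_1,\mu_2$ of $p$, with supports $D_1,D_2$, whose images satisfy $p_1\ne p_2$ and $h^0(p_1+p_2)=1$. Near $\mu_2$, the fiber of $p$ has dimension at least $w-1$, and the class of the support is constant on it. So the sections of $\cE(D_2)$ with $a(s)=0$ form a space of dimension at least $w$.

The exterior product with $\sigma_{\mu_1}$ maps this space into $H^0(T+D_1+D_2-s)$. It is injective, since $H^0(D_2-D_1)=0$. Hence $T+D_1+D_2-s$ lies in $W$, say as $B\pm p_3$. Doubling gives $p_1+p_2\sim2p_3$, contrary to the choice of $p_1$ and $p_2$.
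\end{proof}

\begin{lemma}\label{descent}
$\cR_{m_0}\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $m$ be the least rich number, and suppose that $w=m-m_0\ge1$. Apply Lemma \ref{class} to $\cR_m$, obtaining $s$ and a class $D$. The subspace $\Pi=\{a(s)=0\}$ of $\mathbb PH^0(\cE(D))$ has dimension at least $w$. The members of $\cR_m$ form a nonempty open subset $U$ of $\Pi$, which misses the hyperplane $c(s)=0$. Either $\partial U$ contains that hyperplane or it separates $\Pi$. In both cases $\dim\partial U\ge w-1$.

Let $\sigma\in\partial U$ be a limit of sections $a_t(1,\theta_{\mu_t})$ from $U$. We may assume that $\mu_t\to\mu'$ weakly. For nonreal $z$, the value $\theta_\mu(z)$ is weakly continuous in $\mu$: apply the residue theorem to $f\theta_\mu$, where $f$ is a complex section of $L+z$ with a pole at $z$. Hence $\sigma=a(1,\theta_{\mu'})$ with $0\ne a\in H^0(D-D')$, where $D'$ is the support of $\mu'$.

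Since $\sigma\notin U$, we have $\mu'\in\cR_{m-j}$ for some $j\ge1$. As $g\ge1$, we have $h^0(D-D')\le j$. So each $\mu'$ accounts for a subset of $\partial U$ of dimension at most $j-1$. Thus, for some $j\geq1$, the set $\cR_{m-j}$ is nonempty and has dimension at least $w-j$. Then $m-j$ is rich, a contradiction.
\end{proof}

Fix $\mu_0=\sum_{y\in D_0}w_y\delta_y\in\cR_{m_0}$. The oriented bundle $N:=T+2D_0$ has degree $0$. For a rational section $\theta$ of $T$, we regard $-1/\theta$ as a rational section of $-N$. With suitably scaled frames, a simple pole of $\theta$ at $y\in D_0$ with residue $-c$ becomes a simple pole of $-1/\theta$ with residue $1/c$. Put
\[
\mu_0^\vee:=\sum_{y\in D_0}w_y^{-1}\delta_y,\qquad\lambda:=-\mu_0^\vee\big|_{H^0(K+N)}.
\]
The next lemma is a form of Nevanlinna's parametrization. It holds for any $m_0$-atomic measure $\mu_0$, whether or not its functional is exceptional.

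\begin{lemma}\label{inv}
The formulas $\res\theta=\mu-\mu_0$ and $v=-1/\theta$ give a bijection between the finitely atomic representing measures $\mu\ne\mu_0$ and the monotone sections $v$ of $-N$ for which $\rho:=\res v-\mu_0^\vee\ge0$. If $\rho$ has support $R$, then the support $D$ of $\mu$ consists of $R\cap D_0$ and the zeros of $v$. In particular,
\[
\card D=m_0+\card R,\qquad D\sim D_0+R-N.
\]
The measures $\rho$ that occur are exactly the finitely atomic measures representing $\lambda$.
\end{lemma}

\begin{proof}
Let $\theta$ have $n_+$ positive and $n_-$ negative residues, so that $n_-\le m_0$. At least $n_+-n_-$ gaps between consecutive poles have positive residues at both ends, and each of these gaps contains a zero. On the other hand, $\deg T=-2m_0$, so the total number of zeros is
\[
n_++n_--2m_0\le n_+-n_-.
\]
Equality follows. Thus $\theta$ has a residue in $[-w_y,0)$ at every $y\in D_0$. All its zeros are real and simple, and $\theta$ decreases through them. Hence $v$ is monotone. Its residue at $y\in D_0$ is $1/(w_y-\mu(\{y\}))$, and its zeros are the atoms of $\mu$ outside $D_0$.

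Conversely, let $v$ be as stated. Then $\theta=-1/v$ has positive residues at the zeros of $v$, a residue at least $-w_y$ at each $y\in D_0$, and no other poles. So $\mu_0+\res\theta\ge0$. The two formulas follow from $\operatorname{div}v\sim-N$, and the last assertion is \eqref{res}.
\end{proof}

Applying the lemma to a measure $\mu$ with many atoms, we see that $H^0(K+N)$ is annihilated by a measure with more than $g-1$ atoms. So $H^0(K+N)$ is indefinite. Our last tool is a version of Fenchel's refinement of Carath\'eodory's theorem.

\begin{lemma}\label{fenchel}
In Lemma \ref{gen}, suppose that $I$ has at most $h$ components. For $p=(p_0,\dots,p_h)\in I^{h+1}$, let $c_i(p)$ be the signed maximal minors of the evaluation matrix, so that $\sum c_i(p)\delta_{p_i}=0$ on $V$. Let $U$ be the set where all $c_i>0$.
\begin{enumerate}
\item[(i)] The boundary of $\overline U$ in $I^{h+1}$ has dimension $h$.
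\item[(ii)] For some $j$ with $1\le j\le h$, the supports of the $j$-atomic measures on $I$ that annihilate $V$ form a nonempty set of dimension at least $j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{gen}(ii) gives a tuple at which the $c_i$ are nonzero and have a common sign. Two of its points lie in the same component of $I$, and exchanging them reverses that sign. So the boundary of $\overline U$ separates a component of $I^{h+1}$, which gives (i).

By a limit argument, each boundary tuple carries a nonzero annihilating measure. This measure can be chosen with at most $h$ atoms: use $c(p)$ if $c(p)\ne0$, and Carath\'eodory's theorem otherwise. A given $j$-point support occurs in a set of tuples of dimension $h+1-j$, so (ii) follows.
\end{proof}

We now distinguish two cases, according to whether $N$ is trivial.

\begin{proposition}[Case I: $N\not\sim0$]\label{caseI}
Condition \textup{(b)} or \textup{(c)} holds.
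\end{proposition}

\begin{proof}
Here $h^0(K+N)=g-1$, and $\rho$ determines $v$. Suppose that $\lambda\ne0$. By Lemmas \ref{gen}(ii) and \ref{inv}, $\cR_k$ contains a family parametrized by an open set of divisors $R$ of degree $g-1\geq1$. By Lemma \ref{class}, these divisors are all equivalent on a smaller open set, which is impossible.

So $\lambda=0$, and $\rho=0$ gives a section $v_0$. Its zero set $D'$ supports a second member of $\cR_{m_0}$. The sets $S_0=S\cap D_0$ and $S'=S\cap D'$ are nonempty and disjoint. If $r=g$, this gives (b), so assume that $r\le g-1$. Applying Lemma \ref{inv} to $v_0+tu$, for general $t>0$, we find that
\begin{equation}\label{star}
\begin{gathered}
\text{every monotone section $u$ of $-N$ with at most $g-1$ poles}\\
\text{has a pole in $S_0$ or a zero in $S'$.}
\end{gathered}
\end{equation}

We claim that $K+N$ has two distinct real base points. Otherwise Lemma \ref{fenchel}(ii) applies to $H^0(K+N)$, with $I$ the complement in $C(\R)$ of the base locus, and necessarily $j\ge2$. Choose a monotone section $u_R$ semialgebraically for each of the resulting supports $R$. The sections $v_0+tu_R$ give a subset of $\cR_{m_0+j}$ of dimension at least $j$. By Lemma \ref{class}, some $R$ has $h^0(R)\ge j$. By Clifford's theorem, $j=2$ and $R\sim g^1_2$. Now $u_R$ has two distinct real zeros $z_1,z_2$, and
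\[
N\sim\iota z_1-z_2\sim\iota z_2-z_1.
\]
So $\iota z_1$ and $\iota z_2$ are base points of $K+N$. This proves the claim.

Let $p_1\ne p_2$ be real base points. By \eqref{res}, there are monotone sections $u_i$ of $-N$ with a single pole $p_i$ and a single zero $q_i$. The divisors $p_1+q_2$ and $p_2+q_1$ are equivalent and distinct. Hence $C$ is hyperelliptic, $q_2=\iota p_1$, and $q_1=\iota p_2$.

Suppose that $S$ contains no two distinct points exchanged by $\iota$. Then \eqref{star}, applied to $u_1$ and $u_2$, leaves two possibilities:
\[
p_1,p_2\in S_0,\ \ q_1,q_2\notin S';\qquad\text{or}\qquad q_1,q_2\in S',\ \ p_1,p_2\notin S_0.
\]
In both cases $\card S\ge3$, which gives (c) if $g=2$. If $g\ge3$, take a general $t>0$. Then \eqref{star} is violated by $(1/u_1+t/u_2)^{-1}$ in the first case, and by $u_1+tu_2$ in the second.
\end{proof}

\begin{proposition}[Case II: $N\sim0$]\label{caseII}
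Condition \textup{(d)} holds.
\end{proposition}

\begin{proof}
A section $v$ from Lemma \ref{inv} is now a function. It takes every real value in each gap between its poles, so all its fibers over $\mathbb P^1(\R)$ are real. Hence $C$ is dividing, and $r<g$ by parity. The sign of $\operatorname{Im}v$ distinguishes the two halves, so the ordinary residues of $v$ have a common sign. Thus $N\cong\cO$ as oriented bundles.

Adding a general constant to $v$ moves its zeros off $S$. So every $\rho$ that represents $\lambda$ on $H^0(K)$ with at most $g-1$ atoms has an atom in $S_0=S\cap D_0$. In particular, $\lambda\ne0$ and $\cR_{m_0}=\{\mu_0\}$. Note also that $S_0\ne\emptyset$. If $C$ is hyperelliptic, (d) follows from Proposition \ref{rigid}, whose proof in Section \ref{pf} is independent of the present one. So assume that $C$ is not hyperelliptic.

By Lemma \ref{pos} and a partition of unity, choose strictly positive sections $G_z$ of $L_z-2D_0$, continuously in $\{z,\bar z\}$. Since $\ell$ is interior, $G_z\notin H^0(L)$. The measure $\mu_0$ is not optimal for the direction $(z,-G_z)$, because some representing measure has an atom outside $D_0$. Proposition \ref{loop} and Lemma \ref{poor} therefore give a rich number $m>m_0$.

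Let $m_0+j$ be any rich number with $j\ge1$. By Lemma \ref{class}, there is a family of dimension at least $j$ in which the supports $R$ are equivalent and contain a fixed $s\in S_0$. For a given $R$, the sections $v$ differ by elements of $H^0(R)$. Hence
\[
j\le\bigl(h^0(R-s)-1\bigr)+h^0(R).
\]
If $2\le j\le g-1$, the strict Clifford inequality bounds the right side by $\frac j2-1+\frac{j+1}2<j$. So $j=1$, and $\lambda$ is a positive multiple of $\delta_s$.

Suppose that $s$ is not rigid. Then $\lambda$ is represented by a measure $\rho$ whose support $R$ omits $s$ and has $j'\le g-1$ points. Since the canonical map is an embedding, $j'\ge2$, so $m_0+j'$ is not rich. Lemma \ref{poor} gives $L\sim2(D_0+R)$, that is, $K\sim2R$. A differential with divisor $2R$ is annihilated by $\rho$ but not by $\delta_s$, a contradiction.
\end{proof}

It remains to construct exceptional functionals.

\begin{proposition}\label{converse}
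If $r\le g$ and \textup{(b)}, \textup{(c)} or \textup{(d)} holds, then exceptional functionals exist for all large $k$.
\end{proposition}

\begin{proof}
Suppose that (d) holds, with $s\in S$ rigid. The space $H^0(K)$ is indefinite by Stokes' theorem. By Lemma \ref{div}(ii), choose $D_0$ with $L-2D_0\cong K$, containing $s$ and the set $F$ of Lemma \ref{gen}(i). We can then choose the weights of $\mu_0$ so that $\lambda=\delta_s$. The functional of $\mu_0$ is interior, because $H^0(L-2D_0)$ is indefinite. By Lemma \ref{inv} and rigidity, each representing measure with at most $k$ atoms has an atom at $s$.

For (b) and (c), it suffices to find an oriented $N\not\sim0$ of degree $0$, with $H^0(K+N)$ indefinite, and disjoint nonempty sets $S_0,S'\subseteq S$ satisfying \eqref{star}. To see this, regard $H^0(K+N+S')$ as a space of rational sections of $K+N$. It is indefinite, since a simple real pole causes a change of sign. By Lemmas \ref{div}(ii) and \ref{gen}(i), choose $D_0\supseteq S_0$, disjoint from $S'$, with $T+2D_0\cong N$, and choose weights such that $\mu_0^\vee$ annihilates this space. Then $\mu_0^\vee=\res v_0$, where $v_0$ vanishes on $S'$.

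By Lemma \ref{inv}, the functional of $\mu_0$ has two $m_0$-atomic representing measures with disjoint supports. Since $2m_0>k$, it is interior. Every representing measure other than $\mu_0$ with at most $k$ atoms comes from $v_0+u$, where $u=0$ or $u$ is as in \eqref{star}. So the functional is exceptional. We now choose $N$, $S_0$ and $S'$.

In case (b), $C$ is not dividing, by parity. Take $N=\Omega-K$ and any $S_0,S'$. By Lemma \ref{omega}(ii), a nonzero measure annihilating $H^0(\Omega)$ charges all $g$ ovals. So \eqref{star} holds vacuously.

Next suppose that $s,\iota s\in S$ are distinct. Take $S_0=\{s\}$, $S'=\{\iota s\}$ and $N=\cO(s-q)$, with any orientation, where $q\ne s$ is a real point near $s$. The system $|K+N|$ consists of $|(g-2)g^1_2|$ and the base points $s,\iota q$. So the orders of a nonzero section at $s$ and at $\iota s$ differ by one, and $H^0(K+N)$ is indefinite. Let $u$ be as in \eqref{star}, with poles $R$ and zeros $Z$. Then $R+q\sim Z+s$, and these divisors have degree at most $g$. Their difference is therefore invariant under $\iota$. Comparing its coefficients at $s$ and $\iota s$ shows that $s\in R$ or $\iota s\in Z$.

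In the remaining case, $g=2$, $r=1$, and $S$ contains distinct points $s_1,s_2,s_3$ with $s_2\ne\iota s_1$. Take $N=s_1+s_2-K$, $S_0=\{s_1,s_2\}$ and $S'=\{s_3\}$. The space $H^0(K+N)$ is spanned by a section with simple zeros at $s_1$ and $s_2$. So it is indefinite, and by \eqref{res} the single pole of $u$ must lie in $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
Combine Propositions \ref{caseI}, \ref{caseII} and \ref{converse}.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{rigid}}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Gamma=C(\R)\setminus S$. Put $L=\cO(2nH)$ and $k=dn$. For large $n$, the polynomials of degree at most $2n$ restrict onto $H^0(L)$. For plane curves this holds for all $n$, and $k\ge2g$ once $n\ge d-2$.

By Theorem \ref{avoid}, every interior functional has a representing measure on $\Gamma$. Thus $\kappa(\Gamma,n)\le k+1$, with equality exactly when an exceptional functional exists. By Theorems \ref{compact} and \ref{exc}, this happens exactly in cases (a)--(d).

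It remains to show that $\kappa(\Gamma,n)\ge k$, and here we argue as in \cite{DK}. Lemma \ref{div}(ii) gives a nonnegative section of $L$ whose zero set $D$ consists of $k$ points of $\Gamma$. Their evaluations are independent, since $L-D$ is nonspecial. So $\sum_{y\in D}\delta_y$ is the only representing measure for its moments.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $C$ be hyperelliptic. Since $r<g$, the map $x$ has a nonreal branch point, so the preimages of the two open half-planes are connected. They are conjugate, so they lie in different halves of $C$. Hence $\iota$ preserves the halves and the orientation of the ovals. Since $\iota^*=-1$ on $H^0(K)$, the functional $\delta_{\iota s}$ is a negative multiple of $\delta_s$. Given at most $g-1$ points other than $s$ and $\iota s$, some differential vanishes at all of them and is positive at $s$, because $|K|=|(g-1)g^1_2|$. Thus $s$ is rigid.

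Now let $C$ be nonhyperelliptic with $r\le g-2$, and let $s\in C(\R)$. Apply Lemma \ref{fenchel}(i) to $V=H^0(K-2s)$ and $I=C(\R)\setminus\{s\}$, with $h=g-2$. Put $\Delta(y,p)=\det(\delta_y,\delta_{p_0},\dots,\delta_{p_h})$, computed in $H^0(K)^*$.

We claim that $\Delta(s,p^*)\ne0$ at some boundary point $p^*$ of $\overline U$. Otherwise, part of the boundary is Zariski dense in an irreducible hypersurface $Y\subset C^{g-1}$ on which $\Delta(s,\cdot)$ and some $c_i$ vanish. Since $c_i$ does not involve $p_i$, that coordinate is free on $Y$. So $\delta_s$ and the $\delta_{p_l}$ with $l\ne i$ are dependent on a family of dimension $g-3$. By Martens' theorem, the effective divisors $R$ of degree $g-2$ with $h^0(R+s)\ge2$ form a set of dimension at most $g-4$. (Apply it to $|R|$ if $s$ is a base point of $|R+s|$, and to $|R+s|$ otherwise.) Hence $Y$ is given by $p_l=s$ or by $p_l=p_{l'}$. The first equation has no solution in $I^{h+1}$. On the second hypersurface, $c_l=-c_{l'}\ne0$ generically, whereas all the minors are nonnegative on $\overline U$. This proves the claim.

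For $y$ near $s$, let $c_i(y,p)$ be the minors for $H^0(K-s-y)$, in a basis depending continuously on $y$. For $y\ne s$ we have
\[
\sum_ic_i(y,p)\delta_{p_i}=a\delta_s-b\delta_y\quad\text{on }H^0(K),
\]
for some real $a,b$ with $a\Delta(s,p)=b\Delta(y,p)$. Let $\omega$ be a differential with a simple zero at $s$. By the claim, $\sum c_i(p^*)\delta_{p_i}$ is not a multiple of $\delta_s$. It annihilates $V$, so it does not annihilate $\omega$. Hence $b\,\omega(y)$ has a fixed nonzero sign near $(s,p^*)$, and $a,b>0$ when $y$ is on the appropriate side of $s$.

Near $p^*$, join a point of $U$ to a point where some $c_i<0$. Take $y$ so close to $s$ that these signs persist at the two ends. At the first point of the path where some $c_i(y,p)$ vanishes, the identity above expresses $\delta_s$ as a positive combination of at most $g-1$ other evaluations. So $s$ is not rigid.
\end{proof}

\section{Some Examples Illustrating Theorem \ref{main}}\label{ex}

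\begin{example}
The curve $x^d+y^d=1$ has one oval and at most one real point at infinity. For $d=2$ we are in case (a), and $\kappa=2n+1$. For $d=3$ we have $r=g=1$. For $d\ge4$ the curve is nonhyperelliptic, with $r\le g-2$. So $\kappa=dn$ for every $d\ge3$ and all large $n$.
\end{example}

\begin{example}\label{cubic}
Consider a smooth plane cubic with one oval and distinct points $s,s'\in S$. Then $\kappa=3n+1$ for \emph{every} $n\ge1$. Indeed, in Proposition \ref{converse} any nontrivial $N$ will do, and we choose it so that the generator of $H^0(K+N+s')$ does not vanish at $s$. The set $D_0$ has to contain $s$ and a point where this generator has the opposite sign, and it has to omit $s'$. Its class determines one more point. Since $k=3n\ge3$, a general choice meets these requirements.
\end{example}

\begin{example}
Rigid points do occur on nonhyperelliptic curves. Take a smooth quartic with two nested ovals, the outer one meeting every line at most twice, counted with multiplicity. This curve is dividing, with $g=3$ and $r=2$. Let $s$ be on the outer oval.

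A relation among $\delta_s,\delta_p,\delta_q$, for three distinct points, forces them to be collinear. Its coefficients are the residues of the projection from the fourth point $t$ of the line. If $t$ is on the inner oval, all real fibers of this projection are real, so the three residues have the same sign. If $t$ is on the outer oval, then $p$ and $q$ lie on the inner one. The projection has degree $0$ there, so their residues have opposite signs. In neither case is $\delta_s$ a positive combination of $\delta_p$ and $\delta_q$. Thus $\kappa=4n+1$ for large $n$ if the line at infinity meets the outer oval, while $\kappa=4n$ if $\Gamma$ is compact.
\end{example}

\section{An Application to Flat Extensions}\label{app}

An extension $\cM(m+1)$ of a moment matrix $\cM(m)$ is \emph{flat} if it has the same rank. By \cite[Theorem 5.13]{CF1}, a positive semidefinite $\cM(m)$ with a flat extension has a $\rank\cM(m)$-atomic representing measure. Theorem \ref{bound} gives the following counterpart of \cite[Theorem 1.5(v)]{CF2} in every degree. For $yx=1$ it recovers a result of \cite{Zal}, and for smooth cubics it should be compared with \cite{BBS}.

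\begin{theorem}
Let $Q\in\R[x,y]$ be irreducible of degree $d\ge2$, with infinite real zero set $\Gamma$, and let $n\ge d$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\beta^{(2n)}$ has a $\Gamma$-representing measure.
\item[(ii)] The coefficient vector of $Q$ lies in $\ker\cM(n)$, and $\cM(n)$ has a positive semidefinite extension $\cM(n+d-2)$, of rank at most $dn+1$, that admits a flat extension.
\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) holds, the flat extension theorem gives a representing measure $\mu$, and $\int Q^2\,d\mu=0$. This proves (i).

Conversely, Theorem \ref{bound} gives a representing measure whose support $Z$ has at most $dn+1$ points. On the projective curve defined by $Q$, the twisted ideal sheaf $\mathcal I_Z(n+d-2)$ is torsion-free of rank one. Its degree is at least $d(d-2)-1$, which exceeds the degree $d(d-3)$ of the dualizing sheaf. So its $H^1$ vanishes by duality. Every section of $\cO(n+d-2)$ on a plane curve comes from a polynomial. Hence polynomials of degree at most $n+d-2$ interpolate arbitrary values on $Z$. The matrices $\cM(n+d-2)$ and $\cM(n+d-1)$ of the measure therefore both have rank $\card Z$.
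\end{proof}

\begin{remark}
Suppose that a curve of degree $d$ has $c$ irreducible components, each with infinitely many real points. Applying Theorem \ref{bound} to each component gives the bound $dn+c$. For $yx=0$ this is the bound $2n+2$ of Curto and Fialkow, which is attained for $n=2$ in \cite[Example 5.4]{CF2}. So irreducibility cannot be dropped from Theorem \ref{bound}.
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Vol.\ I}, Springer, 1985.

\bibitem[BBS]{BBS} L. Baldi, G. Blekherman and R. Sinn, Nonnegative polynomials and moment problems on algebraic curves, arXiv:2407.06017.

\bibitem[CF1]{CF1} R. Curto and L. Fialkow, Solution of the truncated complex moment problem for flat data, \emph{Mem. Amer. Math. Soc.} 119 (1996), no.\ 568.

\bibitem[CF2]{CF2} R. Curto and L. Fialkow, Solution of the truncated hyperbolic moment problem, \emph{Integral Equations Operator Theory} 52 (2005), 181--218.

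\bibitem[DK]{DK} P. di Dio and M. Kummer, The multidimensional truncated moment problem: Carath\'eodory numbers from Hilbert functions, arXiv:1903.00598.

\bibitem[Hui]{Hui} J. Huisman, On the geometry of algebraic curves having many real components, \emph{Rev. Mat. Complut.} 14 (2001), 83--92.

\bibitem[KZ]{KZ} M. Kummer and A. Zalar, Non-negative polynomials on generalized elliptic curves, arXiv:2508.13850.

\bibitem[LN]{LN} H. Lange and M. S. Narasimhan, Maximal subbundles of rank two vector bundles on curves, \emph{Math. Ann.} 266 (1983), 55--72.

\bibitem[RS]{RS} C. Riener and M. Schweighofer, Optimization approaches to quadrature: new characterizations of Gaussian quadrature on the line and quadrature with few nodes on plane algebraic curves, on the plane and in higher dimensions, arXiv:1607.08404.

\bibitem[RT]{RT} C. Riener and E. Teixeira Turatti, Quadrature rules with few nodes supported on algebraic curves, arXiv:2509.06643.

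\bibitem[Sche]{Sche} C. Scheiderer, Sums of squares of regular functions on real algebraic varieties, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1039--1069.

\bibitem[Schm]{Schm} K. Schm\"udgen, \emph{The Moment Problem}, Springer, 2017.

\bibitem[Zal]{Zal} A. Zalar, The strong truncated Hamburger moment problem with and without gaps, arXiv:2101.00486.

\end{thebibliography}
\end{document}
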